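\documentclass[a4paper,12pt]{article}
\usepackage{amsthm,amsmath,amssymb}
\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Ex}[Thm]{Example}
\numberwithin{equation}{section}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bX}{\mathbb{X}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\begin{center}
{\Large\bf Compactness of the third noise for tame action evolutions with infinite past}
\end{center}
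\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
For the equation $X_k=N_kX_{k-1}$ driven by independent random maps of a standard Borel space, we show that the information missing from the noise has a largest compact part. This part is a uniform variable on a compact homogeneous space, and it consists exactly of what can be transmitted from the far past by boundedly many bits. It is the whole third noise, whatever the noise laws, if the acting semigroup has finite Vapnik--Chervonenkis dimension or, more generally, is uniformly tame. This covers finite and compact semigroups, and also affine, projective, monotone and max-plus recursions. For stationary evolutions tameness suffices, and the group structure known for finite state spaces persists.
\end{abstract}

\section{Introduction}

We study the stochastic equation
\begin{align}
X_k=N_kX_{k-1},\qquad k\in\bZ, \label{eq:1}
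\end{align}
in which independent random maps $N_k$ act on a state $X_k$. Following Ito, Sera and Yano \cite{ISY}, we call a solution an \emph{action evolution}. Write
\[
\cF_k=\sigma(X_j,N_j:j\le k),\qquad \cF^N_k=\sigma(N_j:j\le k),\qquad \cF_{-\infty}=\bigcap_k\cF_k .
\]
Since there is no initial time, one might hope that the remote past $\cF_{-\infty}$ serves as an initial condition, so that $\cF_k=\cF^N_k\vee\cF_{-\infty}$. This can fail. An independent variable which supplies the missing information is called a \emph{third noise}.

The third noise has been identified for a compact group acting on itself \cite{Yor,AUY,HY1}, and for iid maps of a finite set \cite{BL,Ya,ISY}. In both cases it is uniform on a compact group or on one of its orbits, and it moves by translations. The proofs in \cite{HY1,ISY} find the group among the limits of convolution products, and so they depend on the compactness of the acting semigroup.

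We show that a compact group is present in every action evolution, and that it accounts for the whole third noise under a combinatorial condition on the maps. The condition involves no compactness, continuity or invertibility, and it puts no restriction on the noise laws.

\subsection{Action evolutions and compact noises}

Let $V$ be a standard Borel space, and let $S$ be a semigroup of Borel maps of $V$ into itself which contains the identity. The noise takes values in a subset $\Sigma\subset S$, equipped with a standard Borel structure for which $(s,v)\mapsto sv$ is Borel. Let $\mu=(\mu_k)_{k\in\bZ}$ be any sequence of probabilities on $\Sigma$. Relations between $\sigma$-fields are understood up to null sets. We put $N_{k,l}=N_k\cdots N_{l+1}$ for $l\le k$.

\begin{Def}
A \emph{$\mu$-evolution} is a pair of processes $(X,N)$ such that, for every $k$, equation \eqref{eq:1} holds a.s., and $N_k$ has law $\mu_k$ and is independent of $\cF_{k-1}$.
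\end{Def}

The $\sigma$-field $\cF_{-\infty}$ coincides with the remote past of $X$ alone \cite[Proposition 1]{BL}. Conditioning on it decomposes any $\mu$-evolution into $\mu$-evolutions with trivial remote past \cite{Dy}, so it is enough to describe these.

\begin{Def}\label{def:cn}
A \emph{compact noise} of $(X,N)$ consists of a compact metric space $K$, a closed transitive group $H$ of isometries of $K$, and processes $U$ in $K$ and $M$ in $H$ such that, for every $k$:
\begin{enumerate}
\item[(i)] $U_k$ is $\cF_k$-measurable and independent of $N$, and its law is the $H$-invariant probability $m_K$ on $K$, called the uniform law;
\item[(ii)] $M_k$ is $\cF^N_k$-measurable and $U_k=M_kU_{k-1}$ a.s.
\end{enumerate}
It is \emph{complete} if $\cF_k=\cF^N_k\vee\sigma(U_k)$ for every $k$.
\end{Def}

When $\cF_{-\infty}$ is trivial, a complete compact noise is a third noise in the sense of \cite{ISY}. The substance of the definition is (ii), which ties together the variables $U_k$ at all times. It implies that $\sigma(N,U_k)$ does not depend on $k$.

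A \emph{lift} of a compact noise is an $H$-valued process $\Gamma$ such that $\Gamma_0$ is Haar distributed and independent of $N$, and $\Gamma_k=M_k\Gamma_{k-1}$ for all $k$. Put $\cL_k=\cF^N_k\vee\sigma(\Gamma_k)$. We call the compact noise \emph{reduced} if $\cL_{-\infty}=\bigcap_k\cL_k$ is trivial.

\begin{Def}
A bounded function $\xi$ of $(X,N)$ has \emph{finite memory} if for every $\eps>0$ there is an integer $n$ with the following property. For every $l\in\bZ$, some $\cF_l$-measurable variable $\zeta$ with at most $n$ values satisfies
\[
\bE\bigl|\xi-\bE[\xi\mid N,\zeta]\bigr|\le\eps .
\]
\end{Def}

In words, an observer who knows the noise needs only a message of bounded length to approximate $\xi$, however early that message has to be written.

\subsection{Tame semigroups}

\begin{Def}\label{def:tame}
The semigroup $S$ is \emph{tame} if there are Borel functions $f_1,f_2,\ldots:V\to[0,1]$, separating points, such that each family $f_iS=\{f_i\circ s:s\in S\}$ is totally bounded in $L^1(\lambda)$ for every probability $\lambda$ on $V$. It is \emph{uniformly tame} if, moreover, for all $i$ and $\eps>0$ the number of $\eps$-balls needed to cover $f_iS$ is bounded independently of $\lambda$.
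\end{Def}

An equicontinuous semigroup on a compact metric space is uniformly tame, by the Arzel\`a--Ascoli theorem. This includes the maps of a finite set and all jointly continuous actions of compact semigroups on compact metric spaces.

Next, suppose that $f_i=1_{A_i}$ and that each class $\{s^{-1}A_i:s\in S\}$ has finite Vapnik--Chervonenkis dimension. Then $S$ is uniformly tame, because the $L^1(\lambda)$-covering numbers of such a class are bounded in terms of its dimension and $\eps$ only \cite{Du}. This applies to the following semigroups, where we indicate the form of the sets $s^{-1}A_i$:
\begin{itemize}
\item all affine maps of $\bR^d$ (half-spaces);
\item $GL_d(\bR)$ acting on the sphere or on projective space (hemispheres, or positivity sets of quadratic forms);
\item all monotone maps of $\bR$ (half-lines), and all homeomorphisms of the circle (arcs);
\item the max-plus linear maps $x\mapsto(\max_j(a_{ij}+x_j))_i$ of $\bR^d$ (orthants).
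\end{itemize}

Finally, $S$ is tame if every sequence in each $f_iS$ has a pointwise convergent subsequence. This holds for all maps of a countable set, for the $1$-Lipschitz maps of a Polish metric space, and for the tame systems of topological dynamics \cite{Ko,Gl}.

\subsection{Main results}

Let $X'$ be a copy of $X$ which is conditionally independent of $X$ given $N$. Put $\cF^{(2)}_k=\sigma(X_j,X'_j,N_j:j\le k)$ and $\cF^{(2)}_{-\infty}=\bigcap_k\cF^{(2)}_k$. If $\xi$ is a function of $(X,N)$, then $\xi'$ denotes the same function of $(X',N)$. Our first result makes no assumption on $S$.

\begin{Thm}\label{thm:A}
Every $\mu$-evolution with trivial remote past has a reduced compact noise $(K,H,U,M)$ with the following properties.
\begin{enumerate}
\item[(i)] A bounded function of $(X,N)$ has finite memory if and only if it is $\sigma(N,U_0)$-measurable.
\item[(ii)] $\cF^{(2)}_{-\infty}$ is generated by the $H$-orbit of $(U_0,U_0')$ in $K\times K$.
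\item[(iii)] Every compact noise of $(X,N)$ is $\sigma(N,U_0)$-measurable. A complete compact noise exists if and only if $f(X_k)$ has finite memory for all $k$ and all bounded Borel $f$. In that case $(K,H,U,M)$ is complete.
\end{enumerate}
\end{Thm}

Here is the main theorem.

\begin{Thm}\label{thm:B}
Let $\mu$ be arbitrary and let $(X,N)$ be a $\mu$-evolution with trivial remote past. Assume that $S$ is uniformly tame, or that $S$ is tame and the $X_k$ have a common law. Then the following hold.
\begin{enumerate}
\item[(i)] The compact noise of Theorem \ref{thm:A} is complete. Thus
\[
\cF_k=\cF^N_k\vee\sigma(U_k),\qquad X_k=\Phi_k(U_k),
\]
where the $\Phi_k:K\to V$ are $\cF^N_k$-measurable random maps satisfying $N_k\circ\Phi_{k-1}=\Phi_k\circ M_k$ $m_K$-a.e.
\item[(ii)] Let $\Gamma$ be a lift and put $\bX_k=\Phi_k\circ\Gamma_k$, a configuration of particles indexed by $K$ and defined $m_K$-a.e. Then $\bX_k=N_k\circ\bX_{k-1}$. The observation $\cF^{\bX}_k=\sigma(\bX_j:j\le k)$ has trivial remote past and admits the resolution
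\[
\cF^{\bX}_k=\cG^N_k\vee\sigma(\tilde\Gamma_k),
\]
where $\cG^N_k\subset\cF^N_k$, and $\tilde\Gamma_k$ is Haar distributed on $H$ and independent of $N$.
\item[(iii)] The filtration $(\cF_k)_{k\le0}$ is standard: a copy of it is immersed in the filtration of a sequence of independent random variables.
\end{enumerate}
\end{Thm}

Part (ii) is the counterpart of the multiparticle resolution in \cite{ISY}. By (iii), the third noise can always be absorbed by passing to another driving noise. For the classical random difference equation the theorem takes an explicit form.

\begin{Cor}\label{cor:aff}
Let $(A_k,B_k)$ be independent pairs of a $d\times d$ matrix and a vector, with arbitrary laws. Every evolution $X_k=A_kX_{k-1}+B_k$ with trivial remote past has the form
\[
X_k=b_k+a_kY_k,\qquad Y_k=O_kY_{k-1}.
\]
Here $a_k,b_k,O_k$ are $\cF^N_k$-measurable, $a_k$ is a $d\times m$ matrix for a fixed $m\le d$, and $O_k$ belongs to a fixed compact subgroup of $O(m)$. The vector $Y_k$ is uniform on an orbit of this subgroup and independent of the noise, and $\cF_k=\cF^N_k\vee\sigma(Y_k)$.
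\end{Cor}

In the stationary case we can describe the remote past as well.

\begin{Thm}\label{thm:C}
Let $S$ be tame and let $(X,N)$ be a stationary ergodic $\mu$-evolution. There are a complete compact noise $(K,G,U,M)$ with $(X,N,U,M)$ stationary, a closed normal subgroup $H$ of $G$, and $\gamma\in G$, such that:
\begin{enumerate}
\item[(i)] the powers of $\gamma H$ are dense in $G/H$, and $M_k\in\gamma H$ a.s.;
\item[(ii)] $\cF_{-\infty}$ is generated by the orbit $HU_0$;
\item[(iii)] $\cF_k=\cF^N_k\vee\cF_{-\infty}\vee\sigma(U^H_k)$, where $U^H_k$ is uniform on a fixed $H$-orbit, and $\sigma(N)$, $\cF_{-\infty}$ and $\sigma(U^H_k)$ are independent.
\end{enumerate}
\end{Thm}

For finite $V$, such a triple $(G,H,\gamma)$ is obtained in \cite{ISY} from the Rees decomposition. Section \ref{sec:ex} shows that the hypotheses on $S$ cannot be dropped from Theorems \ref{thm:B} and \ref{thm:C}. We do not claim that they are necessary for an individual evolution; the exact condition for completeness is the one in Theorem \ref{thm:A}. For a single particle we resolve the full noise $\cF_k$, and we do not treat the smaller $\sigma$-field $\sigma(X_j:j\le k)$.

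\subsection{Historical remarks}

Equation \eqref{eq:1} was extracted from Tsirelson's example \cite{Ts} by Yor \cite{Yor}, who solved it on the circle for arbitrary noise laws. Compact groups were treated by Akahori, Uenishi and Yano \cite{AUY} and by Hirayama and Yano \cite{HY1}, the latter using Csisz\'ar's theorem on infinite convolutions. For actions of compact semigroups, \cite{HY2} studies the existence of strong solutions. Finite state spaces with iid noise are the subject of \cite{BL,Ya,ISY}. These papers contain explicit descriptions of all solutions in their settings, which we do not reprove. For affine recursions, Bougerol and Picard \cite{BP} characterized the stationary solutions in the iid irreducible case.

The closest general result is due to Brossard and Leuridan \cite{BL}. They showed that, when the remote past is trivial, the missing information can be coded by one variable which is uniform on a finite set or on $[0,1]$. Their coding says nothing like Definition \ref{def:cn}(ii), which can fail. We borrow their observation that certain quantities computed from the conditional law of $X$ given $N$ belong to the remote past.

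Theorem \ref{thm:A} is a form of the structure theory of compact extensions of Furstenberg \cite{F2} and Zimmer \cite{Zi}, applied to the operation of changing finitely many $N_k$. Lemma \ref{lem:red} is Mackey's reduction of a cocycle. We give direct proofs because all objects have to be adapted to the filtration. The use of random distance matrices is due to Gromov \cite{Gr}, and the link between bounded complexity and discrete spectrum appears in \cite{Fe,VZP}. The conditional laws of stationary group actions are studied in \cite{FG}.

For deterministic noise, Theorem \ref{thm:C} reduces to the theorem that ergodic measures of tame systems have discrete spectrum \cite{Hu,KL,Gl}. The proof of Theorem \ref{thm:B}(iii) uses the coupling criterion of Vershik and of \'Emery and Schachermayer \cite{ES}; monotone Markov chains were treated in \cite{JLR}.

\subsection{Organization}

Section \ref{sec:ex} contains examples. In Section \ref{sec:K} we construct the compact noise from multiparticle evolutions and prove Theorem \ref{thm:A}. Theorem \ref{thm:B} and Corollary \ref{cor:aff} are proved in Section \ref{sec:main}, and Theorem \ref{thm:C} in Section \ref{sec:stat}.

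\section{Examples}\label{sec:ex}

\begin{Ex}
Let $SL_2(\bC)$ act on the unit sphere of $\bC^2$ by $z\mapsto gz/|gz|$. Let the $N_k$ be iid and generate an unbounded strongly irreducible group. By Furstenberg's theory \cite{F1} there are $\cF^N_k$-measurable unit vectors $z_k$ such that $N_k$ sends the line $\bC z_{k-1}$ to $\bC z_k$. Hence $N_k$ acts by $z_{k-1}\mapsto M_kz_k$ with $|M_k|=1$. Let $U_k=M_kU_{k-1}$ be uniform on the circle and independent of $N$. Then $X_k=U_kz_k$ is an evolution with a complete compact noise. The semigroup is not equicontinuous, and the compact space appears only as the random circle $\Phi_k(K)=\{uz_k:|u|=1\}$.
\end{Ex}

\begin{Ex}
Let $V$ be the set of finite words over $\{0,1\}$. Let $a$ delete the first letter and $b$ the last one, both fixing the empty word, and let $\mu_k=(\delta_a+\delta_b)/2$. There is an evolution in which $X_k$ is uniform on the words of length $\max(-k,0)$. Since $N_{k,l}X_l$ is uniform whatever the value of $N_{k,l}$, the word $X_k$ is independent of $N$. Thus $(X,X')$ is an evolution of the same kind over the alphabet $\{0,1\}^2$.

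For bounded $g$ and $l<k<0$, the variable $\bE[g(X_k,X'_k)\mid\cF^{(2)}_l]$ is an average, with binomial weights, of the values of $g$ on the windows of length $|k|$ of a word with iid letters. Disjoint windows are independent and the largest weight tends to $0$. So the variance of this average tends to $0$ as $l\to-\infty$, and $\cF^{(2)}_{-\infty}$ is trivial. By Theorem \ref{thm:A} every compact noise is trivial, although $X$ is not a function of $N$.

Here $S$ is tame because $V$ is countable. Hence tameness alone does not suffice in Theorem \ref{thm:B}, even for iid noise. The same computation applies to $V=\{0,1\}^{\bZ}$ with the fair coin measure, where $a$ is the shift and $b$ the identity. It gives a stationary ergodic evolution with no complete compact noise.
\end{Ex}

\section{Multiparticle evolutions and the compact noise}\label{sec:K}

Let $\nu^\omega$ be the conditional law of the path $X$ given $N=\omega$. Let $X^0=X$, $X^1=X'$, $X^2,\ldots$ be conditionally independent with law $\nu^N$. Since $(N_j)_{j>k}$ is independent of $\cF_k$, the conditional law $\nu^\omega_k$ of $(X_j)_{j\le k}$ depends only on $(\omega_j)_{j\le k}$. It follows that $(N_j)_{j>k}$ is independent of $\cF^{(2)}_k$.

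We use two elementary facts, both obtained by conditioning products of independent variables; see \cite[Chapter 2]{CY}.

\begin{Lem}\label{lem:el}
\textup{(a)} If $\cA\subset\cB\vee\cC$ and $\cA\vee\cB$ is independent of $\cC$, then $\cA\subset\cB$.

\textup{(b)} If $(\cB_l)$ and $(\cC_l)$ are independent filtrations, then $\bigcap_l(\cB_l\vee\cC_l)=(\bigcap_l\cB_l)\vee(\bigcap_l\cC_l)$.
\end{Lem}

Apply (a) with $\cA=\cF_k$, $\cB=\cF^N_k\vee\sigma(U_k)$ and $\cC=\sigma(N_j:j>k)$. This shows that
\begin{align}
\text{a compact noise is complete if $X$ is $\sigma(N,U_0)$-measurable.}\label{eq:complete}
\end{align}

\subsection{Constructing the space $K$}

We treat two cases together:
\begin{enumerate}
\item[(R)] $\cF_{-\infty}$ is trivial, and $\cT=\cF^{(2)}_{-\infty}$;
\item[(S)] $(X,N)$ is stationary and ergodic, and $\cT$ is the $\sigma$-field of shift-invariant events of $(N,X,X')$.
\end{enumerate}

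\begin{Prop}\label{prop:K}
In both cases there is a compact noise such that $\cT\subset\sigma(N,U_0,U'_0)$. In case \textup{(S)}, $U_k$ and $M_k$ can be taken to be the shifts of $U_0$ and $M_0$.
\end{Prop}

\begin{proof}
\emph{Step 1: a distance between paths.} In both cases $\cT\subset\cF^{(2)}_{-\infty}$. Choose a Borel function $F$ with values in $[0,1]$ such that $F(N,X,X')$ generates $\cT$. By taking the upper limit of $\cF^{(2)}_l$-measurable versions, we may assume that, for every $l$, $F$ depends only on the coordinates of index at most $l$. Put
\[
\iota^\omega(x)=F(\omega,x,\cdot)\in L^1(\nu^\omega),\qquad D^\omega(x,y)=\|\iota^\omega(x)-\iota^\omega(y)\|_{L^1(\nu^\omega)} .
\]
For a.e.\ $\omega$ and every $k$, this norm can be computed from $\nu^\omega_k$. So $D^\omega(x,y)$ depends only on the coordinates of $\omega$, $x$, $y$ of index at most $k$.

Consider the matrix $R=(D^N(X^i,X^j))_{i,j\ge0}$. Its conditional law given $(N,X)$ is $\cF_k$-measurable for every $k$. In case (S) this conditional law is also shift-invariant. In both cases it is therefore a.s.\ equal to a deterministic law $\Theta$.

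\emph{Step 2: the fibres are compact and homogeneous.} Let $m^\omega$ be the image of $\nu^\omega$ under $\iota^\omega$, and let $K^\omega$ be its support in the separable Banach space $L^1(\nu^\omega)$. For $u\in K^\omega$, let $\Theta_u$ be the law of the distance matrix of $(u,u_1,u_2,\ldots)$, where the $u_i$ are iid with law $m^\omega$. It depends continuously on $u$. By Step 1, for a.e.\ $\omega$ it equals $\Theta$ for $m^\omega$-a.e.\ $u$, and hence for every $u\in K^\omega$. From now on we consider only such $\omega$.

In particular, all open $\eps$-balls of $K^\omega$ have the same measure $\beta(\eps)$, which is positive. An $\eps$-separated set thus has at most $1/\beta(\eps/2)$ points, and $K^\omega$ is compact. The support of $\Theta=\Theta_u$ is then exactly the set of distance matrices of sequences in $K^\omega$ starting at $u$.

Let $u\in K^\omega$ and $v\in K^{\tilde\omega}$. The distance matrix of a dense sequence in $K^\omega$ starting at $u$ is also that of a sequence in $K^{\tilde\omega}$ starting at $v$. This gives an isometric embedding $K^\omega\to K^{\tilde\omega}$ which sends $u$ to $v$. There is likewise an embedding in the opposite direction. Since an isometric map of a compact metric space into itself is onto, both are onto. Hence all the $K^\omega$ are isometric to one compact space $(K,d_K)$, whose isometry group is transitive. We take this full group as the group of the compact noise.

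Let $m$ be a probability on $K$ which gives mass $\beta(\eps)$ to every open $\eps$-ball. We claim that $m=m_K$. Computing $(m\otimes m_K)(d_K<\eps)$ in two ways shows that the $\eps$-balls also have $m_K$-measure $\beta(\eps)$. For continuous $g$ we get
\[
\beta(\eps)\,\bigl(m(g)-m_K(g)\bigr)=\iint_{d_K(u,v)<\eps}\bigl(g(u)-g(v)\bigr)\,m(du)\,m_K(dv).
\]
Dividing by $\beta(\eps)$ and letting $\eps\to0$ proves the claim. So every isometry $K^\omega\to K$ sends $m^\omega$ to $m_K$.

\emph{Step 3: an adapted choice of isometries.} The continuous map from sequences in $K$ to their distance matrices has a Borel right inverse $r\mapsto(p_i(r))_{i\ge1}$ on its compact range. Fix $k$. Write an iid sample $y^1,y^2,\ldots$ from $\nu^\omega_k$ as a Borel function of $(\omega_j)_{j\le k}$ and of an auxiliary independent variable. Almost surely the matrix $r=(D^\omega(y^i,y^j))_{i,j\ge1}$ lies in that range, and $\inf_iD^\omega(x,y^i)=0$ for $\nu^\omega_k$-a.e.\ $x$. By Fubini's theorem we can fix the auxiliary variable so that this holds for a.e.\ $\omega$. The $y^i$ and the $p_i=p_i(r)$ are now $\cF^N_k$-measurable.

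Let $i_n$ be the least $i$ with $D^N(X,y^i)<1/n$. The sequence $(p_{i_n})$ is Cauchy; call its limit $U_k$. It is $\cF_k$-measurable. Moreover $U_k=j^N(\iota^N(X))$, where $j^\omega:K^\omega\to K$ is an isometric embedding, and hence an isometry. By Step 2, $U_k$ has law $m_K$ given $N$, and
\begin{align}
d_K(U_k,U'_k)=D^N(X,X')\quad\text{a.s.}\label{eq:iso}
\end{align}
In case (S) we construct only $U_0$ in this way and let $U_k$ be its shift. Then \eqref{eq:iso} still holds for all $k$, because its right-hand side is shift-invariant.

\emph{Step 4: conclusion.} The conditional law of $(U_{k-1},U_k)$ given $N$ is $\cF^N_k$-measurable and has uniform marginals. By \eqref{eq:iso} and continuity, any two points $(u,v)$ and $(\tilde u,\tilde v)$ of its support satisfy $d_K(u,\tilde u)=d_K(v,\tilde v)$. So this support is the graph of an isometry $M_k$ of $K$. It is $\cF^N_k$-measurable, and $U_k=M_kU_{k-1}$.

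Take $k=0$ in Step 3. Since $D^N(X,y^i)=d_K(U_0,p_i)$, the index $i_n$ is a function of $(N,U_0)$. Also
\[
\bE\bigl|F(N,X,X')-F(N,y^{i_n},X')\bigr|\le1/n .
\]
Hence $\cT\subset\sigma(N,U_0,X')$. Exchanging $X$ and $X'$ preserves $\cT$, so $\cT\subset\sigma(N,X,U'_0)$ as well. Since $X$ and $X'$ are independent given $N$, the product of the conditional expectations on these two $\sigma$-fields is the conditional expectation on $\sigma(N,U_0,U_0')$. This gives $\cT\subset\sigma(N,U_0,U'_0)$.
\end{proof}

\subsection{Reducing the group}

Consider a compact noise with group $G$, and a lift $\Gamma$. Each $\Gamma_k$ is Haar distributed and independent of $N$, and $(N_j)_{j>k}$ is independent of $\cL_k$. Hence $\cL_{-\infty}$ is independent of $N$. The \emph{right translations} $\Gamma\mapsto\Gamma h$, $h\in G$, preserve the law of $(N,\Gamma)$ and each $\cL_k$. A variable which is invariant under them is a function of $N$. If it is also $\cL_k$-measurable, then it is $\cF^N_k$-measurable.

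Let $\psi_k$ be $G$-valued and $\cF^N_k$-measurable. Replacing $(U_k,M_k,\Gamma_k)$ by $(\psi_kU_k,\psi_kM_k\psi_{k-1}^{-1},\psi_k\Gamma_k)$ gives another compact noise together with a lift. We call this a \emph{change of frame}. It alters neither $\cL_k$ nor $\cF^N_k\vee\sigma(U_k)$.

\begin{Lem}\label{lem:red}
Let $\cA\subset\cL_{-\infty}$ be a $\sigma$-field preserved by the right translations. Then $\cA=\sigma(\tau)$, where $\tau$ takes values in $H\backslash G$ for a closed subgroup $H$, and
\[
\tau=H\psi_k\Gamma_k\quad\text{for every $k$},
\]
with $\psi_k$ being $G$-valued and $\cF^N_k$-measurable.
\end{Lem}

\begin{proof}
Let $\xi(N,\Gamma_0)$ be a bounded generator of $\cA$, and let $\tau$ be the element $g\mapsto\xi(N,\Gamma_0g)$ of $L^2(G)$. Its scalar products with elements of $L^2(G)$ are averages of $\cA$-measurable variables. Taking an approximate identity, we recover $\xi$ from them in the limit. So $\sigma(\tau)=\cA$.

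Right translation by $h$ changes $\tau$ into $(\tau\cdot h)(g)=\tau(hg)$, and this is a continuous right action on $L^2(G)$. The compact set $\tau\cdot G$ is $\cA$-measurable and is a function of $N$, so it is a.s.\ constant. Identify it with $H\backslash G$. The point $\tau\cdot\Gamma_k^{-1}$ is $\cL_k$-measurable and invariant, hence $\cF^N_k$-measurable. A Borel section of $G\to H\backslash G$ now gives $\psi_k$.
\end{proof}

\begin{Lem}\label{lem:red2}
In case \textup{(R)}, the compact noise of Proposition \ref{prop:K} can be taken reduced. In case \textup{(S)}, it can be taken stationary with $(N,\Gamma)$ ergodic.
\end{Lem}

\begin{proof}
Apply Lemma \ref{lem:red} with $\cA=\cL_{-\infty}$ in case (R). In case (S) apply it with the shift-invariant $\sigma$-field of $(N,\Gamma)$; then $\tau$ is shift-invariant, and we take $\psi_k$ to be the shift of $\psi_0$.

After the change of frame we have $H\Gamma_k=\tau$ for all $k$, so that $M_k\in H$. The orbit $HU_k$ then does not depend on $k$. It is $\cF_{-\infty}$-measurable, and shift-invariant in case (S), so it is a.s.\ constant. Since $U_0$ has full support and orbits are closed, $H$ is transitive on $K$.

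Let $c(\tau)\in\tau$ be a Borel section. Then $(\Gamma_kc(\tau)^{-1})_k$ is a lift for the group $H$, and together with $N$ it is independent of $\tau$. Its remote past in case (R), and its invariant $\sigma$-field in case (S), is contained in $\cA=\sigma(\tau)$. It is therefore trivial.
\end{proof}

\subsection{Identifying the variables with finite memory}

Let $\zeta$ be $\cF_l$-measurable with values in $\{1,\ldots,n\}$. Put $q_i=\bP(\zeta=i\mid N)$, which is $\cF^N_l$-measurable, and
\[
w=\sum_{i:\,q_i>0}q_i^{-1}1_{\{\zeta=\zeta'=i\}} .
\]
Then $w$ is $\cF^{(2)}_l$-measurable. By conditional independence, for every bounded function $\eta$ of $(X,N)$,
\begin{align}
\bE[w^2]\le n,\qquad \bigl\|\bE[\eta\mid N,\zeta]\bigr\|_2^2=\bE[w\eta\eta'] .\label{eq:w}
\end{align}

Let $0\le\xi\le1$ be a function of $(X,N)$, and put $\eta=\xi-\bE[\xi\mid N,U_0]$, with $U$ as in Proposition \ref{prop:K}. Then $\bE[\eta\eta'\mid N,U_0,U_0']=0$, and so
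\begin{align}
\bE[\eta\eta'\mid\cT]=0 .\label{eq:orth}
\end{align}
Moreover, since $\|\eta\|_2^2=\bE[\eta\xi]$ and $|\eta|\le1$,
\begin{align}
\|\eta\|_2^2\le\bE\bigl|\xi-\bE[\xi\mid N,\zeta]\bigr|+\bigl\|\bE[\eta\mid N,\zeta]\bigr\|_2 .\label{eq:key}
\end{align}

\begin{proof}[Proof of Theorem \ref{thm:A}]
Take the reduced compact noise given by Lemma \ref{lem:red2}.

(i) Suppose that $\xi$ has finite memory; we may assume $0\le\xi\le1$. Given $\eps$, take $n$ and $\zeta=\zeta_l$ as in the definition. By \eqref{eq:w}, \eqref{eq:orth} and reverse martingale convergence,
\[
\bigl\|\bE[\eta\mid N,\zeta_l]\bigr\|_2^2\le\sqrt n\,\bigl\|\bE[\eta\eta'\mid\cF^{(2)}_l]\bigr\|_2\longrightarrow0\qquad(l\to-\infty).
\]
So \eqref{eq:key} gives $\|\eta\|_2^2\le\eps$. Hence $\eta=0$, and $\xi$ is $\sigma(N,U_0)$-measurable.

Conversely, let $\xi$ be $\sigma(N,U_0)$-measurable. Approximate it within $\eps/4$ in $L^1$ by $g(N,U_0)$, where $g$ is $L$-Lipschitz in its second variable. Fix a finite $\eps/(4L)$-net of $K$, and let $\zeta$ be a point of the net nearest to $U_l$. We have $U_0=MU_l$ for a $\sigma(N)$-measurable isometry $M$. So $\xi$ is within $\eps/2$ of $g(N,M\zeta)$ in $L^1$, and hence within $\eps$ of $\bE[\xi\mid N,\zeta]$.

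(iii) The last argument applies to any compact noise. By (i), any compact noise is therefore $\sigma(N,U_0)$-measurable. If one of them is complete, then every $f(X_k)$ has finite memory. If every $f(X_k)$ has finite memory, then ours is complete by (i) and \eqref{eq:complete}.

(ii) The $H$-orbit of $(U_k,U'_k)$ does not depend on $k$, so it is $\cF^{(2)}_{-\infty}$-measurable. Conversely, let $A\in\cF^{(2)}_{-\infty}$. By Proposition \ref{prop:K} and Lemma \ref{lem:el}(a), $A\in\cF^N_l\vee\sigma(U_l,U'_l)$ for every $l$. We may realize $(U_k,U'_k)$ as $(\Gamma_kZ,\Gamma_kZ')$, where $Z$ and $Z'$ are uniform on $K$, and $Z$, $Z'$, $(N,\Gamma)$ are independent. Since $\cL_{-\infty}$ is trivial, Lemma \ref{lem:el}(b) gives $A\in\sigma(Z,Z')$. Also $A$ is unchanged under $(\Gamma,Z,Z')\mapsto(\Gamma h,h^{-1}Z,h^{-1}Z')$ for $h\in H$. So it depends only on the orbit of $(Z,Z')$, which is the orbit of $(U_0,U_0')$.
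\end{proof}

\section{Proof of the main theorem}\label{sec:main}

Let $f_i$ be as in Definition \ref{def:tame}, and put $d(v,\tilde v)=\sum_i2^{-i}|f_i(v)-f_i(\tilde v)|$. This is a separable metric, bounded by $1$, which generates the Borel $\sigma$-field of $V$.

\subsection{Tameness gives finite memory}

\begin{Lem}\label{lem:part}
Let $S$ be tame, let $\lambda$ be a probability on $V$, and let $\eps>0$. There is a Borel map $\pi$ on $V$ with finitely many values such that
\begin{align}
\sum_i2^{-i}\bigl\|f_i\circ s-\bE_\lambda[f_i\circ s\mid\pi]\bigr\|_{L^1(\lambda)}\le\eps\quad\text{for all $s\in S$}.\label{eq:part}
\end{align}
If $S$ is uniformly tame, the number of values is bounded independently of $\lambda$.
\end{Lem}

\begin{proof}
Choose $J$ with $2^{-J}\le\eps/2$. Cover the families $f_iS$, $i\le J$, by finitely many $L^1(\lambda)$-balls of radius $\eps/8$, whose centres take values in $[0,1]$. Let $\pi$ record $\lfloor8g/\eps\rfloor$ for each centre $g$. For $i\le J$, each $f_i\circ s$ is within $\eps/4$ of a function of $\pi$, and hence within $\eps/2$ of its conditional expectation.
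\end{proof}

Take for $\lambda$ the law of $X_l$, and put $\zeta=\pi(X_l)$. For $k\ge l$ we have $X_k=N_{k,l}X_l$, where $N_{k,l}$ is independent of $X_l$. So \eqref{eq:part} shows that $f_i(X_k)$ is within $2^i\eps$, in $L^1$, of a function of $(N,\zeta)$. Therefore
\begin{align}
\bE\bigl|f_i(X_k)-\bE[f_i(X_k)\mid N,\zeta]\bigr|\le2^{i+1}\eps\quad\text{for all $k\ge l$}.\label{eq:mem}
\end{align}

\begin{proof}[Proof of Theorem \ref{thm:B}\textup{(i)}]
Under either hypothesis, the number of values of $\zeta$ is bounded independently of $l$. By \eqref{eq:mem}, each $f_i(X_k)$ has finite memory. (For $l>k$, use the variable $\zeta$ chosen at time $k$.) Theorem \ref{thm:A}(i) shows that $X$ is $\sigma(N,U_0)$-measurable, and \eqref{eq:complete} gives completeness.

Thus $X_k=\Phi_k(U_k)$, where $\Phi_k(u)$ is a Borel function of $u$ and $(N_j)_{j\le k}$. Equation \eqref{eq:1} reads $N_k\Phi_{k-1}(U_{k-1})=\Phi_k(M_kU_{k-1})$. Since $U_{k-1}$ is uniform and independent of $N$, the last identity in (i) follows.
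\end{proof}

\subsection{Resolving the observation}

\begin{proof}[Proof of Theorem \ref{thm:B}\textup{(ii)}]
By (i), $N_k\circ\bX_{k-1}=\Phi_k\circ M_k\Gamma_{k-1}=\bX_k$. As $\cF^{\bX}_k\subset\cL_k$, the remote past of $\bX$ is trivial.

Fix $k$. Identify $V$ with a Borel subset of $[0,1]$, and regard $\Xi=(\bX_j)_{j\le k}$ as a point of a countable product of copies of $L^2(m_K)$. The group $H$ acts continuously on this Polish space by composition, and right translation by $h$ changes $\Xi$ into $\Xi\circ h$.

Write $U_k=u(N,(X_j)_{j\le k})$ with $u$ Borel. For $j\le k$, let $M_{k,j}=M_k\cdots M_{j+1}$. Then $X_j=\Phi_j(M_{k,j}^{-1}U_k)$ and $\bX_j(v)=\Phi_j(M_{k,j}^{-1}\Gamma_kv)$. Hence a.s.\ $u(N,\Xi(v))=\Gamma_kv$ for $m_K$-a.e.\ $v$. If $\Xi\circ h=\Xi$, then $\Gamma_khv=\Gamma_kv$ for a.e.\ $v$, and $h$ is the identity. So the stabilizer of $\Xi$ is a.s.\ trivial.

A continuous action of a compact metrizable group on a Polish space has a Borel transversal \cite[Theorem 12.16]{Ke}. We can thus write, uniquely and measurably, $\Xi=\Xi^0\circ\tilde\Gamma_k$ with $\Xi^0$ in the transversal and $\tilde\Gamma_k\in H$. Then $\cF^{\bX}_k=\sigma(\Xi^0)\vee\sigma(\tilde\Gamma_k)$. Both $\Xi^0$ and $\tilde\Gamma_k\Gamma_k^{-1}$ are $\cL_k$-measurable and invariant under right translations, so they are $\cF^N_k$-measurable. It follows that $\tilde\Gamma_k$ is Haar distributed and independent of $N$, and we take $\cG^N_k=\sigma(\Xi^0)$.
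\end{proof}

\subsection{Changing the driving noise}

\begin{proof}[Proof of Theorem \ref{thm:B}\textup{(iii)}]
We use the following criterion \cite[Theorem 2]{ES}. An essentially separable filtration $(\cF_k)_{k\le0}$ is standard if, for every bounded $\cF_0$-measurable $\xi$, one can immerse two copies of the filtration in a common one so that they are independent up to some finite time and the two copies of $\xi$ are arbitrarily close in $L^1$. By density it suffices to treat $\xi=g(X_m,N_{m+1},\ldots,N_0)$, where $m<0$ and $g$ is $d$-Lipschitz in its first variable, uniformly in the others.

For $l\le m$ put $r_l(v,\tilde v)=\bE\,d(N_{m,l}v,N_{m,l}\tilde v)$. Let $(\bar X,\bar N)$ be an independent copy of $(X,N)$. Given $\eps$, let $\pi$ be as in Lemma \ref{lem:part} for the law $\lambda$ of $X_l$. It has at most $n$ values, with $n$ independent of $l$. Put
\[
w=\sum_i\lambda(\pi=i)^{-1}\,1_{\{\pi(X_l)=\pi(\bar X_l)=i\}} .
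\]
Then $\bE[w\mid X_l]=\bE[w\mid\bar X_l]=1$ and $\bE[w^2]\le n$. By \eqref{eq:part} and the triangle inequality, $\bE[w\,r_l(X_l,\bar X_l)]\le2\eps$. So the event $A_l=\{r_l(X_l,\bar X_l)\le4\eps\}$ satisfies $\bE[w1_{A_l}]\ge1/2$. The Cauchy--Schwarz inequality gives $\bP(A_l)\ge1/(4n)$.

The event that $A_l$ occurs for infinitely many $l$ therefore has positive probability. It belongs to the remote past of the independent pair, which is trivial by Lemma \ref{lem:el}(b). So there is $l_0$ such that, with probability at least $1-\eps$, some $A_l$ with $l_0\le l\le m$ occurs. Let $T$ be the first such $l$, and put $T=m$ if there is none.

Let $(\tilde X,\tilde N)$ coincide with $(\bar X,\bar N)$ up to time $T$, and let it be driven by $\tilde N_k=N_k$ afterwards. Since $T$ is a stopping time, $\tilde N_k$ has law $\mu_k$ and is independent of the joint past. Thus $(\tilde X,\tilde N)$ is a copy of $(X,N)$, the two filtrations are immersed in the joint one, and they are independent up to time $l_0$. The two noises agree after time $m$, and
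\[
\bE\,d(X_m,\tilde X_m)=\bE\,r_T(X_T,\bar X_T)\le5\eps .
\]
As $\eps$ is arbitrary, the criterion holds.
\end{proof}

\subsection{Affine recursions}

\begin{proof}[Proof of Corollary \ref{cor:aff}]
The affine semigroup is uniformly tame, so Theorem \ref{thm:B} applies. Let $E_k$ be the span of the constant $1$ and the $d$ coordinates of $\bX_k$, in the space of measurable functions on $(K,m_K)$ with convergence in measure. Since $\bX_k=A_k\bX_{k-1}+B_k$, we have $E_k\subset E_{k-1}$. Hence $E=\bigcup_kE_k$ has dimension at most $d+1$. It is measurable with respect to the remote past of $\bX$, so it is deterministic.

The law of $\bX$ is invariant under $\bX\mapsto\bX\circ h$, so $E$ is invariant under $H$. The action of $H$ on the finite-dimensional space $E$ is continuous, and so it preserves a scalar product. Let $\varphi=(\varphi_1,\ldots,\varphi_m)$, with $m\le d$, be an orthonormal basis of the orthogonal complement of the constants. Then $\varphi\circ h=\rho(h)\varphi$ a.e., for a continuous homomorphism $\rho:H\to O(m)$.

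Put $Y_k=\varphi(U_k)$ and $O_k=\rho(M_k)$, so that $Y_k=O_kY_{k-1}$. Since $H$ is transitive, the $\rho(H)$-orbit of $\varphi(u)$ is the same for a.e.\ $u$. The law of $Y_k$ is $\rho(H)$-invariant, so it is uniform on this orbit. The coordinates of $\Phi_k=\bX_k\circ\Gamma_k^{-1}$ lie in $E$. Hence $\Phi_k=b_k+a_k\varphi$ with $\cF^N_k$-measurable coefficients, and $X_k=b_k+a_kY_k$. Finally, $Y_k$ and $(N_j)_{j\le k}$ determine $Y_j$ and $X_j$ for all $j\le k$.
\end{proof}

\section{The stationary case}\label{sec:stat}

\begin{proof}[Proof of Theorem \ref{thm:C}]
Take the stationary compact noise of Lemma \ref{lem:red2} in case (S), and call its group $G$.

\emph{Completeness.} Fix $i$ and put $\eta_k=f_i(X_k)-\bE[f_i(X_k)\mid N,U_0]$. This sequence is stationary, because $\sigma(N,U_0)$ is preserved by the shift. By \eqref{eq:orth} and the mean ergodic theorem, $t^{-1}\sum_{k=1}^t\eta_k\eta'_k\to0$ in $L^2$.

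Given $\eps$, let $\zeta=\pi(X_0)$ be as in \eqref{eq:mem} with $l=0$. By \eqref{eq:w},
\[
\frac1t\sum_{k=1}^t\bigl\|\bE[\eta_k\mid N,\zeta]\bigr\|_2^2=\bE\Bigl[w\cdot\frac1t\sum_{k=1}^t\eta_k\eta_k'\Bigr]\longrightarrow0 .
\]
Since $\|\eta_k\|_2=\|\eta_0\|_2$, inequalities \eqref{eq:key} and \eqref{eq:mem} give $\|\eta_0\|_2^2\le2^{i+1}\eps$. Hence $\eta_k=0$ for all $i$ and $k$, and the compact noise is complete by \eqref{eq:complete}.

(i) Fix $o\in K$ and realize $U_k$ as $\Gamma_ko$. By completeness, $\cF_k\subset\cL_k$. Apply Lemma \ref{lem:red} with $\cA=\cL_{-\infty}$. We get a generator $\tau=H\psi_0\Gamma_0$ of $\cL_{-\infty}$, which is uniform on $H\backslash G$.

The shift $\theta$ preserves $\cL_{-\infty}$ and commutes with the right translations. So $\tau\circ\theta=\phi(\tau)$, where $\phi(yg)=\phi(y)g$ for every $g$ and a.e.\ $y$. By Fubini's theorem there is $\gamma\in G$ with $\phi(Hg)=H\gamma g$ for a.e.\ $g$. This formula forces $\gamma H\gamma^{-1}\subset H$, and equality follows because $G$ is compact. Thus $\tau\circ\theta=\gamma\tau$.

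Let $G_1$ be the closed subgroup generated by $H$ and $\gamma$. The coset $G_1\tau$ is shift-invariant and uniform on $G_1\backslash G$. Since $(N,\Gamma)$ is ergodic, $G_1=G$. So $H$ is normal and the powers of $\gamma H$ are dense in $G/H$. After the stationary change of frame given by $\psi_0\circ\theta^k$, we have $H\Gamma_k=\gamma^k\tau$ for all $k$. Therefore $M_k\in\gamma H$.

(ii) As $H$ is normal, $G$ permutes the $H$-orbits of $K$, and $HU_0=\gamma^{-k}HU_k$ is $\cF_k$-measurable for every $k$. Conversely, an event of $\cF_{-\infty}$ lies in $\cL_{-\infty}=\sigma(H\Gamma_0)$. Being a function of $(N,\Gamma_0o)$, it is invariant under right translation by the stabilizer $G_o$ of $o$. So it depends only on $H\Gamma_0G_o$, that is, on $HU_0$.

(iii) Choose a Borel map $c$ from the space of $H$-orbits to $G$ such that $c(Q)Ho=Q$ for each orbit $Q$. Put $U^H_k=c(HU_k)^{-1}U_k$. Given $N$ and $HU_k$, the variable $U_k$ is uniform on its $H$-orbit. Since $H$ is normal, $U^H_k$ is then uniform on $Ho$. Hence $N$, $HU_k$ and $U^H_k$ are independent. We have $\sigma(U_k)=\sigma(HU_k)\vee\sigma(U^H_k)$, and $\sigma(HU_k)=\cF_{-\infty}$ by (ii). Completeness now gives the resolution.
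\end{proof}

\end{document}
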